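# Angle comparison and lower curvature bounds in Lorentzian and metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, Montes de Oca and Solis characterised lower timelike curvature bounds by Toponogov's angle comparison together with an inequality for adjacent angles. Later work uses a stronger triangle inequality for angles as a standing hypothesis. We show that this stronger inequality follows from triangle comparison, and that the adjacent-angle inequality is needed only on dense sets. Our main result is that it cannot be dropped: for every $K$ there is a globally hyperbolic Lorentzian length space that satisfies Toponogov's comparison globally and has no lower timelike curvature bound near any point. The example comes from a compact geodesic metric space that satisfies hinge comparison and is not an Alexandrov space. This answers a question of Burago, Burago and Ivanov.

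## 1. Introduction

### Setting

Let $X$ be a Lorentzian pre-length space [KS]. As in [BKR], we assume that $X$ is chronological and *regular*, meaning that maximisers between chronologically related points are timelike. A *geodesic* of $X$ is a future- or past-directed timelike maximiser, parametrised by $\tau$-arclength. Put $|pq|=\max\{\tau(p,q),\tau(q,p)\}$, and call $p,q$ *related* if $|pq|>0$.

Fix $K\in\mathbb R$. Let $D_K=\pi/\sqrt{-K}$ if $K<0$, and $D_K=\infty$ otherwise. An open set $U$ is *admissible* if:

- the set $(U\times U)\cap\{\tau<D_K\}$ is open and $\tau$ is continuous on it;
- any $p,q\in U$ with $0<\tau(p,q)<D_K$ are joined by a geodesic in $U$.

All configurations below lie in $U$ and have time separations less than $D_K$. We say that $U$ satisfies *triangle comparison* if $\tau(p,q)\le\bar\tau(\bar p,\bar q)$ for all points $p,q$ on a timelike triangle. Here $\bar p,\bar q$ are the corresponding points of the comparison triangle in the model plane of curvature $K$. The space has *timelike curvature $\ge K$* if it is covered by such sets.

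Let $\operatorname{sn}''=K\operatorname{sn}$, $\operatorname{sn}(0)=0$, $\operatorname{sn}'(0)=1$. Put $\operatorname{cn}=\operatorname{sn}'$ and $\operatorname{md}(r)=\int_0^r\operatorname{sn}$. For pairwise related $p,a,b$, with $s=|pa|$ and $t=|pb|$, set
$$c(p;a,b)=\frac{\operatorname{md}|ab|-\operatorname{md}s\,\operatorname{cn}t-\operatorname{md}t}{\operatorname{sn}s\,\operatorname{sn}t}=\pm\cosh\tilde\angle(p;a,b).\tag{1}$$
This is the law of cosines for the comparison angle $\tilde\angle$. The sign is $+$ exactly when $p$ lies chronologically between $a$ and $b$.

The *normalised angle* of [BMS] between geodesics $\alpha,\beta$ issuing from $p$ is
$$\langle\alpha,\beta\rangle=\lim_{s,t\to0}c(p;\alpha(s),\beta(t))=\pm\cosh\angle(\alpha,\beta).$$
The limit is taken over related pairs and may be infinite. It does not depend on $K$ [BS, Prop. 2.14]. We consider three conditions.

- **(Top$_K$)** All angles exist, and $\langle\alpha,\beta\rangle\le c(p;\alpha(s),\beta(t))$ whenever $\alpha(s),\beta(t)$ are related.
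- **(Adj)** If $\gamma_\pm$ are the future and past halves of a geodesic at an interior point, and $\beta$ issues from that point, then $\langle\gamma_+,\beta\rangle+\langle\gamma_-,\beta\rangle\ge0$.
- **(Mix)** If $\alpha,\beta,\gamma$ issue from one point and $\gamma$ has time orientation opposite to both $\alpha$ and $\beta$, then $\angle(\alpha,\beta)\le\angle(\alpha,\gamma)+\angle(\gamma,\beta)$.

### Previously known results

Barrera, Montes de Oca and Solis proved that triangle comparison implies (Top$_K$) and (Adj), and that these two conditions together imply triangle comparison [BMS, Thm. 8, Prop. 13, Thm. 14]. They call the second statement a partial converse to Toponogov's theorem. They also proved a first variation formula for $K=0$. It was extended to all upper and lower bounds in [B+].

Beran and Sämann derived (Mix) from a lower curvature bound, assuming among other things that geodesics can be prolonged [BS, Thm. 4.5]. Beran, Kunzinger and Rott [BKR] build (Mix) into their definition of angle comparison, and assume it in order to pass from triangle comparison to angle comparison. The globalisation theorem of Beran, Harvey, Napper and Rott [BHNR] also assumes (Mix). They point out that the equivalence of the definitions is known only under this assumption.

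These results leave open whether (Top$_K$) alone suffices. The same issue arises for metric spaces. A complete geodesic space is an Alexandrov space if hinge comparison holds and adjacent angles sum to at most $\pi$; see [KLP, Lecture 1]. Whether the second condition is needed is asked in [BBI, §4.1] and recorded as an open problem in [AKP]. To my knowledge it has remained open.

### New results

**Theorem A.** For an admissible set $U$ the following are equivalent.

1. Triangle comparison holds.
2. (Top$_K$) and (Mix) hold.
3. (Top$_K$) and (Adj) hold.
4. (Top$_K$) holds, and so does the following weak form of (Adj). Let $p$ be a vertex of a timelike triangle and $\gamma$ the opposite side. Among the points of $\gamma$ related to $p$, a dense set admits *some* geodesic $\beta$ to $p$ with $\langle\gamma_+,\beta\rangle+\langle\gamma_-,\beta\rangle\ge0$.

The new implications are $1\Rightarrow2$ and $4\Rightarrow1$. The first removes (Mix) as a hypothesis from the globalisation theorem (Corollary 2).

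The main result is that the partial converse of [BMS] cannot be made a full converse.

**Theorem B.** For every $K\in\mathbb R$ there is a regular, globally hyperbolic Lorentzian length space $Y_K$ with the following properties.

1. All angles exist and are finite, and (Top$_K$) holds with $U=Y_K$.
2. No nonempty admissible open set satisfies triangle comparison, for any constant $K'$.

Moreover, the first variation formula fails in $Y_0$.

**Theorem C.** The countably infinite torus $\mathbb T$ carries a translation-invariant geodesic metric $d$, inducing the product topology, with the following properties.

1. If $\alpha,\beta$ are unit-speed shortest paths from one point, then either one is an initial part of the other, or
$$d(\alpha(s),\beta(t))=s+t-o(\min\{s,t\})\qquad(s,t\to0).\tag{2}$$
2. All angles exist, as limits of comparison angles in both variables. Every angle is at least the corresponding comparison angle, in every model plane in which the latter is defined.
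3. At every point there are adjacent angles with sum $2\pi$. Hence no point has a neighbourhood with curvature bounded below in the sense of Alexandrov.

The examples are infinite-dimensional. We do not decide the question for surfaces or other finite-dimensional spaces.

## 2. Proof of Theorem A

We use two known facts.

- Triangle comparison implies that $c(p;\alpha(s),\beta(t))$ is nondecreasing in $(s,t)$ on the set of related pairs. Hence it implies (Top$_K$) ([BMS, Thm. 6], [BS, Thm. 4.13]).
- Triangle comparison need only be checked for a vertex and a point of the opposite side ([BMS, Prop. 4], [BKR, Prop. 3.3]).

The next inequality is due to Beran and Sämann [BS, Thm. 3.1]. We give a short proof that avoids their causality assumptions.

**Lemma 1.** If all angles in $U$ exist, then $\angle(\alpha,\gamma)\le\angle(\alpha,\beta)+\angle(\beta,\gamma)$ for geodesics from one point with the same time orientation.

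*Proof.* Suppose they are future-directed. For small $t$ let $\lambda(t)=\sup\{s:\alpha(s)\ll\beta(t)\}\in(0,t]$. As $s\uparrow\lambda(t)$, we have $\tau(\alpha(s),\beta(t))\to0$. So (1) tends to $-(1+o(1))\cosh\log(t/\lambda(t))$, where $o(1)$ refers to $t\to0$. Therefore
$$\angle(\alpha,\beta)=\lim_{t\to0}\log(t/\lambda(t)).$$
If $A>\angle(\alpha,\beta)$ and $B>\angle(\beta,\gamma)$, it follows that $\alpha(e^{-A-B}t)\ll\beta(e^{-B}t)\ll\gamma(t)$ for small $t$. Thus $\angle(\alpha,\gamma)\le A+B$. ∎

Consider a timelike triangle with a vertex $p$ and future-directed opposite side $\gamma:[0,L]\to U$, running from $a$ to $b$. With $t=L-s$, define
$$\Phi(s)=\frac{\operatorname{sn}t\,(\operatorname{md}|pa|-\operatorname{md}s)+\operatorname{sn}s\,(\operatorname{md}|pb|-\operatorname{md}t)}{\operatorname{sn}L}.$$
If the interior point $m=\gamma(s)$ is related to $p$, then (1) gives
$$\operatorname{sn}L\,\big(\Phi(s)-\operatorname{md}|pm|\big)=\operatorname{sn}|pm|\,\operatorname{sn}s\,\operatorname{sn}t\,\big(c(m;a,p)+c(m;b,p)\big).\tag{3}$$
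In the model plane the right side vanishes. So $\Phi(s)=\operatorname{md}|\bar p\,\bar\gamma(s)|$ whenever these two points are related.

**$1\Rightarrow3$.** Let $\beta$ issue from an interior point $m$ of $\gamma$. By time reversal, assume that $\beta$ is future-directed. Choose $a\ll m\ll b$ on $\gamma$ and $p$ on $\beta$ with $b\ll p$. Triangle comparison makes (3) nonnegative. Now let $a,b,p\to m$.

**$3\Rightarrow2$.** We adapt the metric device of moving a vertex into the interior of a geodesic [KLP, Lecture 1]. Let $o\ll x\ll a\ll b$. Take a geodesic $\gamma$ from $o$ to $x$, an interior point $m$ of $\gamma$, and geodesics $\alpha,\beta$ from $m$ to $a,b$. Applying (Top$_K$), Lemma 1, (Adj) and (Top$_K$) in turn gives
$$\begin{aligned}\tilde\angle(m;a,b)&\le\angle(\alpha,\beta)\le\angle(\alpha,\gamma_+)+\angle(\gamma_+,\beta)\\&\le\angle(\alpha,\gamma_-)+\angle(\gamma_-,\beta)\le\tilde\angle(m;a,o)+\tilde\angle(m;o,b).\end{aligned}$$
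Letting $m\to x$ yields
$$\tilde\angle(x;a,b)\le\tilde\angle(x;a,o)+\tilde\angle(x;o,b).$$
Now let $o,a,b$ tend to $x$ along three given geodesics. Together with time reversal, this proves (Mix). It also proves (Mix) for arbitrary timelike curves, with angles defined by upper limits, which is the form used in [BHNR].

**$2\Rightarrow3$.** Use $\angle(\gamma_+,\gamma_-)=0$.

**$3\Rightarrow4$.** This is immediate.

**$4\Rightarrow1$.** By (Top$_K$), (3), density and continuity, $\Phi(s)\ge\operatorname{md}|p\gamma(s)|>0$ whenever $\gamma(s)$ is related to $p$.

The sets $J=\{s:\gamma(s)\ll p\}$ and $\bar J=\{s:\bar\gamma(s)\ll\bar p\}$ are relatively open initial intervals of $[0,L]$. One is empty exactly when the other is. If $J\not\subset\bar J$, then $\sup\bar J\in J\setminus\bar J$, and $\Phi$ vanishes there by continuity. This is impossible.

So $J\subset\bar J$, and $\tau(\gamma(s),p)\le\bar\tau(\bar\gamma(s),\bar p)$ for all $s$. Time reversal gives the inequality for $\tau(p,\gamma(s))$. ∎

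**Corollary 2.** Let $X$ be a regular Lorentzian length space with timelike curvature $\ge K$. Then all angles between geodesics are finite. If $X$ is also connected, globally hyperbolic and has a time function, then triangle comparison holds with $U=X$.

*Proof.* Angles between oppositely oriented geodesics are finite by (Top$_K$). Every point has points of its chronological past and future arbitrarily nearby, so geodesics of both orientations issue from it. Hence (Mix) bounds the remaining angles.

The main theorem of [BHNR] states that, under the additional hypotheses, local validity of (Top$_K$) and (Mix) implies that $X$ is admissible and satisfies both globally. Apply Theorem A before and after that theorem. ∎

## 3. Two lemmas for the construction

The torus in Theorem C will be a quotient of a normed space whose norm has infinitely many sharp ridges. Adding lattice vectors moves a long vector onto a ridge cheaply, so every shortest lift lies on all but finitely many ridges. A penalty term makes the same moves expensive for short vectors. Small hinges therefore see the corner along a ridge, and this forces the angle $\pi$.

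In Sections 3–5, $|\cdot|$ is the $\ell^1$ norm on $\mathbb R^m$ and $|\cdot|_2$ is a Euclidean norm.

**Lemma 3 (ridges).** Let $E$ be a Euclidean space with $2\le\dim E<\infty$. Let $\delta>0$ and $0<\varepsilon\le1$, and let $M$ be the sum of $\delta|\cdot|_2$ and a seminorm. There are $m\in\mathbb N$, $C\ge4$, an odd positively homogeneous map $\varphi:E\to\mathbb R^m$, and a seminorm $R$ on $E\times\mathbb R^m$ such that:

- (R1) $|\varphi(x)-\varphi(y)|\le\delta|x-y|_2$;
- (R2) $4|z-\varphi(x)|\le R(x,z)-M(x)\le C|z-\varphi(x)|$;
- (R3) if $x,y\ne0$ span lines at Euclidean angle at least $\varepsilon$, then
$$R(x+y,\varphi(x)+\varphi(y))\ge M(x)+(1-\varepsilon)M(y).$$

*Proof.* Let $S=\{M=1\}$. By compactness, choose positively homogeneous bump functions $\psi_1,\dots,\psi_m$, smooth away from $0$, such that:

- $0\le\psi_a\le M$;
- $S\cap\operatorname{supp}\psi_a$ has $M$-diameter at most $\varepsilon/3$ and angular diameter less than $\varepsilon$;
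- $\max_a\psi_a\ge1-\varepsilon/3$ on $S$.

Set $\varphi_a(x)=\eta(\psi_a(x)-\psi_a(-x))$. For small $\eta>0$, (R1) holds and $\delta|\cdot|_2-\xi\cdot\varphi$ is convex whenever $|\xi|_\infty\le4$. Indeed, on the Euclidean unit sphere the Hessians of the $\psi_a$ are bounded and annihilate the radial direction, while the Hessian of $|\cdot|_2$ is the identity on tangent directions. Convexity along lines through $0$ follows by continuity.

Let $C=\max\{4,2/\eta\}$. Call a pair $(f,\xi)\in E^*\times\mathbb R^m$ *allowed* if $|\xi|_\infty\le C$ and $f+\xi\cdot\varphi\le M$ on $E$. The allowed pairs form a bounded set, which is symmetric because $\varphi$ is odd. Define the seminorm
$$R(x,z)=\sup\{f(x)+\xi\cdot z:(f,\xi)\text{ allowed}\}.$$
The upper bound in (R2) is immediate. If $|\xi|_\infty\le4$, the sublinear function $M-\xi\cdot\varphi$ has a linear minorant $f$ touching it at $x$. Thus $R(x,z)\ge M(x)+\xi\cdot(z-\varphi(x))$, which gives the lower bound.

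For (R3), choose a linear $f\le M$ with $f(x)=M(x)$. Put $\hat y=y/M(y)$ and choose $a$ with $\psi_a(\hat y)\ge1-\varepsilon/3$. Let $\mu=(1-f(\hat y)-\varepsilon/3)_+\in[0,2]$.

On $S\cap\operatorname{supp}\psi_a$ we have $f\le f(\hat y)+\varepsilon/3$. Hence $f+\mu\psi_a\le M$ everywhere. So $(f,\xi)$ is allowed when $\xi_a=\mu/\eta$ and the other entries of $\xi$ vanish. Since $\psi_a(\pm x)=\psi_a(-y)=0$, this pair gives the lower bound
$$M(x)+M(y)\big(f(\hat y)+\mu(1-\varepsilon/3)\big)\ge M(x)+(1-\varepsilon)M(y).\qquad∎$$

Put $b_k=3(2^{-k}-4^{-k})$ for $k\ge0$. For a sequence $u=(u_k)_{k\ge1}$ of numbers or vectors, set
$$\|u\|=\sum_{k\ge1}b_k|u_k|,\qquad\|u\|_*=\sum_{k\ge1}4^{-k}|u_k|.$$
For $k\ge1$ we have
$$b_k\ge2^{-k},\qquad b_k\ge3\cdot4^{-k},\qquad b_k+4^{-k}\le3\cdot2^{-k},\qquad2b_k-b_{k-1}=6\cdot4^{-k}.$$

**Lemma 4 (digits).** Let $\rho>0$ and $t\in\mathbb R$, and let $u$ be a real sequence with $\|u\|<\infty$. There are $n_0,n_1,\ldots\in\rho\mathbb Z$ such that, writing $n=(n_k)_{k\ge1}$,
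$$\sum_{k\ge0}2^{-k}n_k=t,\qquad\sup_{k\ge1}|u_k+n_k|\le3\rho,\qquad\|u+n\|+\|n\|_*\le\|u\|+3|t|.$$

*Proof.* Rescale so that $\rho=1$, and add a dummy entry $u_0=0$. If $k\ge1$ and $|u_k|>2$, a *carry at $k$* subtracts $2\operatorname{sign}u_k$ from $u_k$ and adds $\operatorname{sign}u_k$ to $u_{k-1}$. It preserves $\sum_{k\ge0}2^{-k}u_k$. It lowers $\|u\|$ by at least $6\cdot4^{-k}$, and the change has $\|\cdot\|_*$-norm at most $6\cdot4^{-k}$.

Perform all possible carries at $l$, then at $l-1$, and so on down to $1$. The total change $n^l$ is integral and satisfies
$$\sum_{k\ge0}2^{-k}n^l_k=0,\qquad|u_k+n_k^l|\le2\quad(1\le k\le l),\qquad\|u+n^l\|+\|n^l\|_*\le\|u\|.$$
Also $|n_k^l|\le2+|u_k|$ for $k\ge1$, so $n_0^l$ is bounded too. Pass to a termwise convergent subsequence as $l\to\infty$. Dominated convergence proves the case $t=0$, with the bound $2$ in place of $3$.

For general $t$, write $t=\sum_{k\ge0}2^{-k}t_k$, where the $t_k$ are integers of one sign and $|t_k|\le1$ for $k\ge1$. Adding $t_k$ to $n_k$ increases $\|u+n\|+\|n\|_*$ by at most $3|t|$. ∎

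## 4. The metric

### The norm

Put
$$\delta_j=2^{-j}/100,\qquad\omega_k=\frac1{k(k+1)}.$$
We will use that $\sum_{k\ge1}\omega_k=1$ and $2^k\omega_k\to\infty$.

A vector $x$ consists of *blocks*. Block $0$ is $z_0\in\mathbb R^2$. Block $j\ge1$ consists of $z_j\in\mathbb R^{m_j}$ and a sequence $u_j=(u_{jk})_{k\ge1}$ in $\mathbb R^{m_j}$. The dimensions $m_j$ are chosen inductively below. Define
$$P_jx=\big((z_i)_{0\le i<j},\ (4^{-k}u_{ik})_{1\le i,k<j}\big),$$
an element of a finite-dimensional Euclidean space $E_j$. Define the seminorms
$$\theta_j(x)=\delta_j|P_jx|_2,\qquad S_{jk}(x)=b_k|u_{jk}|+\omega_k\max\{\theta_j(x),|u_{jk}|\}.$$

Start with $M_1=|z_0|+\theta_1$ on $E_1$. Given $M_j$ on $E_j$, apply Lemma 3 with $\delta=\delta_j$ and $\varepsilon=1/j$. This gives $m_j,C_j,\varphi_j,R_j$. We write $M_j(x)$, $\varphi_j(x)$, $R_j(x)$ for $M_j(P_jx)$, $\varphi_j(P_jx)$, $R_j(P_jx,z_j)$. Set
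$$M_{j+1}=R_j+\theta_{j+1}+\sum_{\max\{i,k\}=j}S_{ik}.$$
This is a function of $P_{j+1}x$ of the form required by Lemma 3, so the induction continues. Choose $\rho_j>0$ with
$$C_jm_j\rho_j\le\delta_j/j.\tag{4}$$

Introduce the nonnegative functions
$$r_j=|z_j-\varphi_j|,\qquad e_j=R_j-M_j,\qquad p_j=\sum_k\omega_k(|u_{jk}|-\theta_j)_+.$$
The set $\{r_j=0\}$ is the $j$-th ridge, and $p_j$ is the penalty. By (R1) and (R2),
$$|\varphi_j(x)-\varphi_j(x')|\le\theta_j(x-x'),\qquad4r_j\le e_j\le C_jr_j.\tag{5}$$
The seminorms $M_j$ increase to a $[0,\infty]$-valued seminorm
$$N=|z_0|+\sum_j(\theta_j+e_j)+\sum_{j,k}S_{jk}=|z_0|+\sum_{j\ge1}\big(2\theta_j+\|u_j\|+e_j+p_j\big).\tag{6}$$
It is lower semicontinuous for coordinatewise convergence.

Let $N_j$ be the last expression in (6), truncated after block $j$. It depends only on blocks $0,\dots,j$, and
$$N_j=R_j+T_j,\qquad T_j=\sum_{i\le j,\ \max\{i,k\}\ge j}S_{ik}.\tag{7}$$
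Here $T_j$ is a seminorm with $M_j+T_j\le N$.

We need two auxiliary norms:
$$[x]=|z_0|+\sum_{j\ge1}(|z_j|+\|u_j\|_*),\qquad[\![x]\!]=|z_0|+\sum_{j\ge1}(|z_j|+\|u_j\|).$$
A subscript $n$ on either denotes truncation after block $n$. Since $|z_j|\le r_j+\theta_j$ and $|P_ix|_2\le[x]_{i-1}$,
$$[x]\le[\![x]\!]\le N(x),\qquad\sum_{j<i\le n}\theta_i(x)\le\delta_j[x]_n\le\tfrac1{100}[x]_n.\tag{8}$$

### The quotient

Let $W=\{x:[\![x]\!]<\infty\}$ and
$$\mathbb T=\mathbb R^2/\mathbb Z^2\times\prod_{j\ge1}\prod_{k\ge0}\mathbb R^{m_j}/\rho_j\mathbb Z^{m_j}.$$
For $x\in W$ put $u_{j0}=z_j-\sum_{k\ge1}2^{-k}u_{jk}$. Let $q:W\to\mathbb T$ be the homomorphism sending $x$ to the classes of $z_0$ and of all $u_{jk}$ with $k\ge0$. Define
$$F(y)=\inf\{N(x):q(x)=y\},\qquad d(y,y')=F(y-y').$$
Call $x$ *minimal* if $N(x)=F(q(x))$. If $x$ is minimal, then so is $-x$.

**Lemma 5.** Every point of $\mathbb T$ has a minimal lift of finite norm. The function $d$ is a geodesic metric inducing the product topology.

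*Proof.* Given $y\in\mathbb T$, build a lift $x(y)$ as follows. Take the entries of $z_0$ in $[-\frac12,\frac12)$, and those of $u_{jk}$, $k\ge1$, in $[-\rho_j/2,\rho_j/2)$. Then successively choose $z_j$, in its prescribed class modulo $\rho_j\mathbb Z^{m_j}$, so that the entries of $z_j-\varphi_j(x)$ lie in $[-\rho_j/2,\rho_j/2)$.

By (4) and (5), each of $r_j$, $e_j$, $|u_{jk}|$ ($k\ge1$) is at most $\delta_j$. By (8), $[x]_n\le1+2\sum_{j\ge1}\delta_j+[x]_n/100$, so $[x]\le2$. Thus
$$\theta_j\le2\delta_j,\qquad e_j\le\delta_j,\qquad S_{jk}\le2\delta_j(b_k+\omega_k).$$
These bounds are summable and independent of $y$, so $F$ is finite. As $y\to0$ in the product topology, every coordinate of $x(y)$ tends to $0$, by induction on the block. Dominated convergence in (6) gives $F(y)\to0$.

Each ball $\{N\le A\}$ is compact for coordinatewise convergence, by (8) and lower semicontinuity. On this ball $\sum_k\omega_k|u_{jk}|\le A$. Since $2^k\omega_k\to\infty$, the series defining $u_{j0}$ converges uniformly there. So $q$ is continuous on the ball, and the infimum defining $F$ is attained. In particular $F(y)>0$ for $y\ne0$.

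Thus $d$ is a continuous metric on the compact space $\mathbb T$, and so it induces the topology. If $x$ is minimal, the path $t\mapsto q(tx)$, $0\le t\le1$, has length at most $N(x)=F(q(x))$. It is therefore a shortest path. ∎

## 5. Proof of Theorem C

On $W$ define
$$G_j=N_j+\sum_{i>j}\big(2\theta_i+\|u_i\|+4r_i\big).$$
By (5), $G_j\le N$.

We first record a perturbation estimate. Both $N_j-\sum_{i\le j}p_i$ and the sum over $i>j$ above are Lipschitz for $[\![\cdot]\!]$. This follows from (5), (8), and the fact that each $e_i$ is a difference of seminorms in finitely many coordinates. Also, replacing $\theta_i(x+g)$ by $\theta_i(x)$ in the formula for $p_i(x+g)$ changes it by at most $\theta_i(g)$.

Hence there is a constant $\Lambda_j$ such that, for $H\in\{N_j,G_j\}$ and all $x,g\in W$ with $N_j(x),N_j(g)<\infty$,
$$|H(x+g)-H(x)-\Delta_j(x,g)|\le\Lambda_j[\![g]\!],\tag{9}$$
where
$$\Delta_j(x,g)=\sum_{i=1}^j\sum_{k\ge1}\omega_k\Big(\big(|u_{ik}(x+g)|-\theta_i(x)\big)_+-\big(|u_{ik}(x)|-\theta_i(x)\big)_+\Big).$$
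For $H=N_j$ we may replace $[\![g]\!]$ by $[\![g]\!]_j$.

Call block $i$ of $x$ *good* if $r_i(x)=p_i(x)=0$ and all entries of $u_{ik}(x)$, $k\ge1$, have absolute value at most $3\rho_i$. Then also $e_i(x)=0$.

**Lemma 6 (moving onto the ridges).** Let $x\in W$ satisfy $|P_{j+1}x|_2\ge1/(j+1)$. There is $g\in\ker q$, vanishing in blocks $0,\dots,j$, such that all blocks $i>j$ of $x+g$ are good and
$$N(x+g)+\tfrac12[g]\le G_j(x).$$

*Proof.* We define $g$ and $x'=x+g$ block by block. For $i>j$, the vector $t=\varphi_i(x')-z_i(x)$ is determined by the earlier blocks, and $|t|\le r_i(x)+\theta_i(g)$.

Apply Lemma 4 entrywise to $u_i(x)$ and $t$, with $\rho=\rho_i$. Set $z_i(g)=t$ and $u_{ik}(g)=n_k$ for $k\ge1$. Then $u_{i0}(g)=n_0\in\rho_i\mathbb Z^{m_i}$ and $r_i(x')=0$. Moreover,
$$\|u_i(x')\|+\|u_i(g)\|_*+|z_i(g)|\le\|u_i(x)\|+4r_i(x)+4\theta_i(g).$$
Sum over $j<i\le n$, use (8), and let $n\to\infty$. This gives
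$$\sum_{i>j}\|u_i(x')\|+0.96\,[g]\le\sum_{i>j}\big(\|u_i(x)\|+4r_i(x)\big)<\infty.\tag{10}$$
So $g\in W$ and $q(g)=0$.

For $i>j$ we have $|P_ix'|_2\ge|P_{j+1}x|_2\ge1/i$. By (4), $|u_{ik}(x')|\le3m_i\rho_i\le\theta_i(x')$ for $k\ge1$. Hence $p_i(x')=0$, and block $i$ is good. Therefore
$$N(x')=N_j(x)+\sum_{i>j}\big(2\theta_i(x')+\|u_i(x')\|\big).$$
Now combine (10) with $\sum_{i>j}2\theta_i(x')\le\sum_{i>j}2\theta_i(x)+0.02\,[g]$. ∎

**Lemma 7.** If $x\ne0$ is minimal, then all but finitely many of its blocks are good, and $\sup_k|u_{ik}(x)|<\infty$ for every $i$.

*Proof.* Choose $j$ with $|P_{j+1}x|_2>1/(j+1)$. In Lemma 6 we have $G_j(x)\le N(x)\le N(x+g)$, which forces $g=0$. So all blocks $i>j$ are good.

Fix $1\le i\le j$. Suppose that, for arbitrarily large $k$, some entry of $u_{ik}(x)$ has absolute value greater than $\theta_i(x)+\rho_i$. Let $g$ move this entry towards $0$ by $\rho_i$, and move the corresponding entry of $z_i$ in the same direction by $2^{-k}\rho_i$. Then
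$$q(g)=0,\qquad[\![g]\!]\le4\cdot2^{-k}\rho_i,\qquad\Delta_j(x,g)=-\omega_k\rho_i.$$
For large $k$, Lemma 6 applies to $x+g$. Minimality and (9) then give
$$G_j(x)\le N(x)\le G_j(x+g)\le G_j(x)-\omega_k\rho_i+4\Lambda_j2^{-k}\rho_i.$$
This contradicts $2^k\omega_k\to\infty$. ∎

**Proposition 8 (the corner estimate).** Let $v,w$ be linearly independent minimal vectors, and let $\varepsilon>0$. For all sufficiently small $s,t>0$, with no restriction on their ratio,
$$F(q(sv+tw))\ge sN(v)+t(N(w)-\varepsilon).$$

*Proof.* By (8), $P_jv$ and $P_jw$ converge in $\ell^2$, and their limits are linearly independent. Also $M_j(w)\to N(w)$ and $T_j(w)\to0$. We can therefore fix $j$ such that:

- all blocks $i\ge j$ of $v$ and $w$ are good;
- $P_jv$ and $P_jw$ span lines at angle at least $1/j$;
- the following inequality holds:
$$(1-\tfrac1j)M_j(w)-T_j(w)-\sum_{i>j}\|u_i(w)\|-4\delta_j[w]\ge N(w)-\varepsilon.\tag{11}$$

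Fix $k_0$ with $2^k\omega_k\ge8(\Lambda_j+1)$ for all $k>k_0$. Put $y=sv+tw$, and let $y'=y+g$ be a minimal lift of $q(y)$. We bound the terms of $G_j(y')$ from below.

*Step 1: blocks $i\le j$.* We have $[\![g]\!]\le N(y)+N(y')\le2sN(v)+2tN(w)$. The finitely many vectors $z_0(g)$ and $u_{ik}(g)$, with $1\le i\le j$ and $0\le k\le k_0$, lie in lattices. So they vanish when $s,t$ are small. Setting
$$B=\sum_{i=1}^j\sum_{k>k_0}2^{-k}|u_{ik}(g)|,$$
we obtain $\sum_{i\le j}|z_i(g)|\le B$, and hence $[\![g]\!]_j\le4B$.

By Lemma 7, for small $s,t$ we have $2|u_{ik}(y)|+\theta_i(y)\le\rho_i/2$ for all $1\le i\le j$ and all $k\ge1$. A nonzero $u_{ik}(g)$ has norm at least $\rho_i$. It follows that
$$\Delta_j(y,g)\ge\tfrac12\sum_{i=1}^j\sum_{k>k_0}\omega_k|u_{ik}(g)|\ge4(\Lambda_j+1)B.$$
So (9) gives
$$N_j(y')\ge N_j(y)+[g]_j.\tag{12}$$
Since $z_j(y)=\varphi_j(sv)+\varphi_j(tw)$ and $R_j(v)=M_j(v)$, property (R3) and (7) give
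$$N_j(y)\ge N_j(sv)+t\big((1-\tfrac1j)M_j(w)-T_j(w)\big).\tag{13}$$

*Step 2: the terms $\|u_i\|$ with $i>j$.* If $s,t\le1/24$, all entries of $u_i(y)$ have absolute value at most $\rho_i/4$. For $|a|\le\rho_i/4$ and $n\in\rho_i\mathbb Z$ we have $|a+n|\ge|a|+|n|/2$. Since $\|\cdot\|\ge2\|\cdot\|_*$, this gives
$$\|u_i(y')\|\ge\|u_i(sv)\|-t\|u_i(w)\|+\|u_i(g)\|_*.\tag{14}$$

*Step 3: the terms $\theta_i$ with $i>j$.* Put $\xi=y'-sv=tw+g$ and
$$Q=[g]_j+\sum_{i>j}\big(\|u_i(g)\|_*+r_i(y')\big)<\infty.$$
For $i>j$ we have $r_i(sv)=0$, so $|z_i(\xi)|\le r_i(y')+\theta_i(\xi)$ by (5). By (8), $[\xi]\le t[w]+Q+\delta_j[\xi]$. Thus $[\xi]\le2(t[w]+Q)$, and
$$\sum_{i>j}2\theta_i(y')\ge\sum_{i>j}2\theta_i(sv)-2\delta_j[\xi]\ge\sum_{i>j}2\theta_i(sv)-4\delta_jt[w]-Q.\tag{15}$$

*Conclusion.* Insert (12)–(15) into $G_j(y')$. The terms $[g]_j$, $\|u_i(g)\|_*$ and $4r_i(y')$ absorb $-Q$. Since the blocks $i>j$ of $v$ are good,
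$$N_j(sv)+\sum_{i>j}\big(2\theta_i(sv)+\|u_i(sv)\|\big)=sN(v).$$
The remaining terms equal $t$ times the left side of (11). Hence
$$F(q(y))=N(y')\ge G_j(y')\ge sN(v)+t(N(w)-\varepsilon).\qquad∎$$

**Lemma 9.** Every unit-speed shortest path $\sigma:[0,L]\to\mathbb T$ from $0$ has the form $\sigma(t)=q(tv)$ with $N(v)=1$. For $0<t<L$, the vector $tv$ is the only minimal lift of $\sigma(t)$.

*Proof.* Let $0<t<L$. Let $x,y$ be any minimal lifts of $\sigma(t)$ and $\sigma(L)-\sigma(t)$. Then $x+y$ is minimal and $N(x+y)=N(x)+N(y)$.

If $x,y$ were linearly independent, Proposition 8 applied to $x+y$ and $-y$ would give, for small $s$,
$$sN(x)\ge F(q(sx))\ge s\big(N(x)+2N(y)-\varepsilon\big).$$
This is false for $\varepsilon<2N(y)$. So $x$ and $y$ are dependent, and additivity of their norms makes $x$ a positive multiple of $y$.

Keeping $y$ fixed, we see that $\sigma(t)$ has a unique minimal lift $x_t$. The same argument on $[0,t']$ gives $x_t=(t/t')x_{t'}$ for $t<t'<L$. The endpoint follows by continuity. ∎

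*Proof of Theorem C.* By translation invariance and Lemma 9, we may write $\alpha(s)=q(sv)$ and $\beta(t)=q(tw)$ with $N(v)=N(w)=1$. There are three cases.

- If $v=w$, one path is an initial part of the other.
- If $v=-w$, then $d(\alpha(s),\beta(t))=F(q((s+t)v))=s+t$ for small $s,t$.
- Otherwise apply Proposition 8, in both orders, to small positive multiples of $v$ and $-w$. Together with the triangle inequality, this gives (2).

This proves part 1.

In the first case all comparison angles are $0$. In the other cases put $D=d(\alpha(s),\beta(t))$. By (2), the Euclidean comparison angle $\vartheta$ satisfies
$$1+\cos\vartheta=\frac{(s+t)^2-D^2}{2st}\le\frac{2(s+t-D)}{\min\{s,t\}}\longrightarrow0.$$
So the angle exists and equals $\pi$, which is at least any comparison angle. This proves part 2.

A line does not cover $\mathbb R^2/\mathbb Z^2$, so there are linearly independent minimal vectors $v,w$. The path $q(tv)$, $|t|\le\frac12$, is a shortest path through $0$. The path $q(tw)$, $0\le t\le1$, makes angle $\pi$ with both of its halves. Under a lower curvature bound, adjacent angles sum to $\pi$ [KLP, Lecture 1]. Translating this configuration proves part 3. ∎

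## 6. Proof of Theorem B

Put $\kappa=\sqrt{|K|}$, and define $I$, $f$ and $h$ as follows.

- If $K\ge0$, let $I=\mathbb R$, $f(T)=e^{\kappa T}$ and $h(D)=D^2/2$.
- If $K<0$, let $I=(-\frac\pi{2\kappa},\frac\pi{2\kappa})$, $f(T)=\cos\kappa T$ and $h(D)=(\cosh\kappa D-1)/\kappa^2$.

The surface $\Sigma=(I\times\mathbb R,-dT^2+f^2dx^2)$ is a standard coordinate region of the model plane of curvature $K$. Two of its points, with times $T,T'$ and spatial coordinate difference $D$, are related exactly when
$$\Psi(T,T',D):=\operatorname{md}(T-T')-f(T)f(T')h(D)>0.$$
In that case $\Psi$ is $\operatorname{md}$ of their time separation.

Let $Y_K=I\times_f\mathbb T$ be the generalised cone over $(\mathbb T,d)$. We use the following results on cones with proper geodesic fibre [AGKS, Thm. 3.29, Cor. 4.9, Prop. 4.10].

- The cone is a regular, globally hyperbolic Lorentzian length space.
- Its geodesics project to monotonically parametrised shortest paths, possibly constant.
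- By fibre independence, $\tau((T,y),(T',y'))=\tau_\Sigma((T,0),(T',d(y,y')))$.

In particular, $Y_K$ is admissible and $\tau<D_K$. A geodesic $(T(s),y(s))$ of $Y_K$ develops to a geodesic $(T(s),\pm d(y(0),y(s)))$ of $\Sigma$. Conversely, geodesics of $\Sigma$ lift along shortest paths of $\mathbb T$.

**Angle comparison.** Let $\alpha,\beta$ be geodesics from $p$, of any time orientations. Let $T(s),T'(t)$ be their time coordinates. Let $a(s),b(t)$ be the distances travelled by their projections, and let $D(s,t)$ be the distance between the projected points.

If one projection is an initial part of the other, which includes the constant case, develop both geodesics to the same side in $\Sigma$. Otherwise develop them to opposite sides. Call the developments $\tilde\alpha,\tilde\beta$, and let $\tilde D(s,t)$ be the absolute difference of their spatial coordinates.

In the first case $D=\tilde D$. In the second, $\tilde D=a(s)+b(t)$ with $a(s)=O(s)$ and $b(t)=O(t)$. So in both cases, by Theorem C,
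$$0\le h(\tilde D)-h(D)=O(s+t)\cdot o(\min\{s,t\})=o(st).\tag{16}$$

Let $c_0$ be the Lorentzian inner product of $\tilde\alpha'(0)$ and $\tilde\beta'(0)$. The law of cosines in $\Sigma$ reads
$$\Psi(T(s),T'(t),\tilde D)=\operatorname{md}s\,\operatorname{cn}t+\operatorname{md}t+c_0\operatorname{sn}s\,\operatorname{sn}t.$$
It holds on the nonempty open set of related pairs. Since $h$ is even, both sides are analytic in $(s,t)$, so it holds for all $s,t$. Thus, whenever $\alpha(s)$ and $\beta(t)$ are related,
$$c(p;\alpha(s),\beta(t))=c_0+f(T(s))f(T'(t))\,\frac{h(\tilde D)-h(D)}{\operatorname{sn}s\,\operatorname{sn}t}.$$
By (16), the last term is nonnegative and tends to $0$ as $s,t\to0$. So $\langle\alpha,\beta\rangle=c_0$ exists and is finite, and (Top$_K$) holds globally.

**No lower curvature bound.** In the second case above,
$$\langle\alpha,\beta\rangle=\pm\cosh\chi\cosh\chi'-\sinh\chi\sinh\chi'.\tag{17}$$
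Here $\chi,\chi'>0$ are the hyperbolic angles of the developments with the $T$-direction, and the sign is $-$ for equal time orientations.

At any $p\in Y_K$, lift small pieces of the two paths in Theorem C(3) to a geodesic $\gamma$ through $p$ and a geodesic $\beta$ from $p$. Then
$$\langle\gamma_+,\beta\rangle+\langle\gamma_-,\beta\rangle=-2\sinh\chi\sinh\chi'<0.$$
So (Adj) fails in every neighbourhood of $p$. Angles do not depend on the model plane, so Theorem A excludes triangle comparison near $p$ for every $K'$.

**Failure of the first variation formula.** Let $K=0$. For a future-directed geodesic $\alpha$ and a point $z\gg\alpha(0)$, put $\ell(t)=\tau(\alpha(t),z)$. The first variation formula asserts that $\ell'(0)=\langle\alpha,\beta\rangle$ for a suitable geodesic $\beta$ from $\alpha(0)$ to $z$.

Take a unit-speed shortest path $\sigma(s)=q(sv)$, $0\le s\le L$, and a point $y\notin q(\mathbb Rv)$. The function $\lambda(s)=d(\sigma(s),y)$ is positive and $1$-Lipschitz. If $\lambda(L)=\lambda(0)+L$, then a shortest path from $y$ to $0$ followed by $\sigma$ would be a shortest path. Lemma 9 would then give $y\in q(\mathbb Rv)$. Hence $\lambda'(s_0)$ exists and is less than $1$ for some $s_0\in(0,L)$.

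Fix $\chi>0$ and $T>\lambda(s_0)$. Set
$$\alpha(t)=(t\cosh\chi,\ \sigma(s_0+t\sinh\chi)),\qquad z=(T,y),\qquad\tanh\chi'=\lambda(s_0)/T.$$
Differentiating $\ell(t)^2=(T-t\cosh\chi)^2-\lambda(s_0+t\sinh\chi)^2$ gives
$$\ell'(0)=-\cosh\chi\cosh\chi'-\lambda'(s_0)\sinh\chi\sinh\chi'>-\cosh(\chi+\chi').$$
Since $y\notin q(\mathbb Rv)$, formula (17) applies to every geodesic $\beta$ from $\alpha(0)$ to $z$. It gives $\langle\alpha,\beta\rangle=-\cosh(\chi+\chi')$, so the first variation formula fails. ∎
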